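\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=purple,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

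\title{The tropical bigonal and trigonal theorems via incidence of sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of two theorems of R\"ohrle and Zakharov. The tropical trigonal construction is invertible and identifies a Prym variety with the Jacobian of a tetragonal graph, and the tropical bigonal construction is an involution that dualizes the Prym variety. We write each cover of a tree as a union of sheets, indexed by the vertices or the edges of a tetrahedron or a square. The vertex--edge incidence matrix and its transpose then act on cycles, and they are the required isomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A metric graph has a Jacobian~\cite{MZ}, and a double cover of metric graphs has a Prym variety~\cite{JL}. Both are real tori built from cycles and edge lengths, and they share many features with their algebraic namesakes.

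For algebraic curves of low gonality, Pryms and Jacobians are linked by Donagi's $n$-gonal construction~\cite{Don}. It starts from a double cover $\widetilde C\to C$ and a degree $n$ map $C\to\PP^1$, and forms the curve of all lifts of the fibers of $C\to \PP^1$ to $\widetilde C$. For $n=2$ one gets a second double cover with dual Prym variety, by a theorem of Pantazis~\cite{Pan}. For $n=3$ and an \'etale double cover, one gets a tetragonal curve whose Jacobian is the Prym variety, by a theorem of Recillas~\cite{Rec}.

R\"ohrle and Zakharov~\cite{RZ} carried the construction over to towers $\tGa\xrightarrow{\pi}\Ga\xrightarrow{f}K$ of harmonic morphisms of metric graphs, where $\deg\pi=2$, $\deg f=n$, and $K$ is a metric tree. The purpose of this paper is to give an elementary proof of their two main results. We recall all definitions below, including those of the divisorial and continuous Prym varieties $\Prym_d$ and $\Prym_c$.

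\begin{theorem}[{\cite[Theorem 1.1]{RZ}}]\label{thm:bigonal}
Let $\tGa\to\Ga\to K$ be a tower with $n=2$ that is \emph{generic}, meaning that no point of $K$ has exactly two preimages both in $\Ga$ and in $\tGa$. Its bigonal construction $\tPi\to\Pi\to K$ is generic, and the bigonal construction of the latter is the original tower. If $\tGa$ and $\tPi$ are connected, then
\[
\Prym_d(\tPi/\Pi)^\vee\cong\Prym_d(\tGa/\Ga)
\]
as polarized tropical abelian varieties, where the left side is polarized by pulling back the principal polarization of $\Prym_c(\tPi/\Pi)^\vee$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{RZ}}]\label{thm:trigonal}
The trigonal and Recillas constructions are mutually inverse bijections between the isomorphism classes over $K$ of
\begin{enumerate}
\item towers $\tGa\to\Ga\to K$ with $n=3$ and $\pi$ free, and
\item harmonic morphisms $\Pi\to K$ of degree $4$ that are \emph{generic}, meaning that no fiber has dilation profile $(4)$ or $(2,2)$.
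\end{enumerate}
The graph $\tGa$ is connected if and only if $\Pi$ is. In that case $\Prym(\tGa/\Ga)\cong\Jac(\Pi)$ as principally polarized tropical abelian varieties.
\end{theorem}

The proofs in~\cite{RZ} are modeled on the algebraic proof of Recillas's theorem. A homomorphism is obtained from a universal property of the Prym variety, and its degree is computed in tropical homology. This takes intersection theory on the square of a curve, the tropical Poincar\'e formula of~\cite{GS} and a Prym version of it, adapted homology bases, and tables of fiber types. To our knowledge no other proof has appeared, and the later applications~\cite{Z25,Z26} quote Theorem~\ref{thm:trigonal} from~\cite{RZ}.

Our starting point is that each construction exhibits the points of one graph as divisors on the other. Sending a point to its divisor gives two maps $\Phi$ and $\Psi$ on simplicial chains, in opposite directions. A double count shows that they are adjoint for the edge length pairing. In the trigonal case they satisfy
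\[
\Psi\Phi=2\qquad\text{and}\qquad\Phi\Psi=1-\iota
\]
on cycles, where $\iota$ is the covering involution. Since the lattice of the Prym variety is the image of $1-\iota$, the isomorphism follows. In the bigonal case both composites equal $1-\iota$. Dilation is handled uniformly, by counting the sheets that pass through a point. We take only definitions from~\cite{RZ}, and the proofs use no outside results.

Several ingredients come from earlier work. Our sheets are the gluing data of Cools and Draisma~\cite{CD}; see also~\cite{DV}. The tetrahedron and the square express the equality $A_3=D_3$ and the symmetry of $B_2$ that underlie the constructions~\cite{Don,RZ}. The map $\Psi$ is a chain-level form of the map used in~\cite{Rec,RZ}, and iterated sums of divisors already serve to invert the constructions in~\cite[Section~2]{RZ}. Composing a correspondence with its transpose is a classical method, applied to the algebraic $n$-gonal construction in~\cite{KL,IL}. The closest tropical precedent is the work of R\"ohrle and Saillez~\cite{RS}. They adapt~\cite{IL}, in the language of divisors, to prove Donagi's theorem for connected free towers with $n=4$, and they also view towers over a tree as quotients of a trivial cover. What we add is that for $n=2,3$ the correspondence and its transpose, taken on integral cycles, are themselves the two components of the isomorphism. There is then no homomorphism to divide by two and no degree to compute.

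\subsection*{Organization of the article}
Section~\ref{sec:graphs} describes the constructions by sheets and proves the combinatorial parts of both theorems. Section~\ref{sec:tav} recalls the tropical abelian varieties involved and proves two lemmas about chains. The isomorphisms are established in Section~\ref{sec:proof}.

\section{Covers of trees and the tropical \texorpdfstring{$n$}{n}-gonal construction}\label{sec:graphs}

\subsection{Covers and sheets}
Fix a metric tree $K$ with edge lengths $\ell$. We subdivide it so that the given maps are morphisms of graphs, and we orient its edges. From now on, a \emph{point} of a graph is a vertex or an edge.

A \emph{cover} is a harmonic morphism $X\to K$ from a finite graph, which may be disconnected. That is, it is a graph morphism that contracts no edge, together with a positive integer $d(y)$ for each point $y$ of $X$, subject to one condition: if $y$ is a vertex and $e$ is an edge of $K$ at the image of $y$, then $d(y)$ is the sum of $d(e')$ over the edges $e'$ at $y$ above $e$. An edge $e'$ above $e$ inherits its orientation and has length $\ell(e)/d(e')$. The \emph{fiber} over a point $x$ of $K$ is the divisor (formal sum of points)
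\[
F_X(x)=\sum_{y\text{ above }x}d(y)\,y.
\]
Its coefficients form the \emph{dilation profile}, and their sum is the \emph{degree} of the cover.

A \emph{tower} $\tGa\xrightarrow{\pi}\Ga\to K$ consists of covers $\tGa$ and $\Ga$ of degrees $2n$ and $n$, where $\Ga$ is the quotient of $\tGa$ by an involution $\iota$ over $K$. We require $d(y)=d(\pi y)$ if $\iota y\ne y$, and $d(y)=2d(\pi y)$ if $\iota y=y$. The point $\pi y$ is called \emph{free} in the first case and \emph{dilated} in the second. The tower is \emph{free} if $\iota$ has no fixed points.

\begin{definition}
A \emph{system of sheets} of a cover $X$ is a finite family of graph morphisms $a_s:K\to X$ that are sections of $X\to K$ and satisfy $\sum_s a_s(x)=F_X(x)$ for all $x$. In other words, exactly $d(y)$ sheets pass through each point $y$.
\end{definition}

Any finite family of sections that exhausts a graph $X$ over $K$ is a system of sheets, once we define $d(y)$ as the number of sections through $y$. Harmonicity holds because a section through a vertex continues along exactly one edge in each direction of $K$. We will also use the following principle.

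\begin{quote}
$(\ast)$ A cover with sheets is determined, up to an isomorphism that preserves the sheets, by its \emph{coincidences}: the triples $(x,s,t)$ with $a_s(x)=a_t(x)$.
\end{quote}
Indeed, $X$ is obtained by gluing copies of $K$ along the coincidences, and $d$ counts the copies. The same holds for a tower whose involution permutes the sheets in a specified way.

\begin{lemma}\label{lem:sheets}
Every cover has a system of sheets. In a tower, $\tGa$ has a system of sheets of the form $a_1,\iota a_1,\dots,a_n,\iota a_n$.
\end{lemma}

\begin{proof}
Choose a root of $K$ and place $d(y)$ tokens on each vertex $y$ above it. Now move away from the root one edge $e$ at a time. By harmonicity, the tokens on each vertex can be distributed among the adjacent edges above $e$ so that each edge $e'$ gets $d(e')$ of them. Move them on to the far endpoints. By harmonicity again, each vertex $z$ there receives $d(z)$ tokens. As $K$ is a tree, each fiber is reached once, so the tokens trace out sheets.

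For a tower, take sheets of $\Ga$. Every edge at a vertex $\pi y$ lifts to an edge at $y$, so we can lift the $i$-th sheet, edge by edge, to a section $a_i$ of $\tGa$. If that sheet passes through $\pi y$, then one of $a_i,\iota a_i$ passes through $y$ when $\iota y\neq y$, and both do when $\iota y=y$. The total is $d(y)$.
\end{proof}

Equations between sheets are always read over one point $x$ of $K$ at a time, and we usually omit $x$.

\subsection{The constructions}
We follow the definitions of~\cite[Section 2]{RZ}. The \emph{$n$-gonal construction} of a tower is the graph $\tP$ whose points over $x$ are the effective divisors $D$ on $\tGa$ with $\pi_*D=F_\Ga(x)$. Endpoints of edges, and an involution again called $\iota$, are defined termwise. The local degree is
\[
d(D)=\prod_{y\text{ free}}\binom{d(y)}{D(y^+)}\prod_{y\text{ dilated}}2^{d(y)},
\]
where $y$ runs over the points of $\Ga$ above $x$, and $D(y^+)$ is the coefficient of either preimage of $y$. Exactly $d(y)$ of the pairs $\{a_i,\iota a_i\}$ lie above $y$. So this product counts the ways to obtain $D$ by choosing one sheet from each pair and adding. Hence \emph{these $2^n$ sums are a system of sheets of $\tP$}.

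For $n=2$, the \emph{bigonal construction} is the tower with $\tPi=\tP$ and $\Pi=\tP/\iota$. For a free tower with $n=3$, the \emph{trigonal construction} is the cover $\Pi=\tP/\iota$.

Now let $\Pi$ be a generic cover of degree $4$ with sheets $p_1,\dots,p_4$. Its \emph{Recillas construction} is the tower in which the points of $\tGa$ over $x$ are the effective divisors $D\le F_\Pi(x)$ of degree $2$. Endpoints are taken termwise, $\iota D=F_\Pi(x)-D$, and $d(D)=\prod_y\binom{d(y)}{D(y)}$. This product counts the ways to write $D=p_i+p_j$ with $i<j$. Hence \emph{the six sums $p_i+p_j$ are a system of sheets of $\tGa$}.

\begin{remark}
In~\cite{RZ} the leaves of $K$ are infinite legs, and their preimages are legs as well. This says that the coincidences over a leg and over its end agree, a property that the constructions preserve. Legs lie on no cycle, so their lengths play no role, and we take all lengths to be finite.
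\end{remark}

\subsection{The bigonal construction}
We index the sheets by the vertices and edges of a square, taken in cyclic order.

\begin{proposition}\label{prop:bigonal}
The bigonal construction $\tPi\to\Pi\to K$ of a generic tower $\tGa\to\Ga\to K$ is generic, and each of the two towers is the bigonal construction of the other. There are sheets $u_i$ for $i\in\ZZ/8$, of $\tGa$ for even $i$ and of $\tPi$ for odd $i$, such that $\iota u_i=u_{i+4}$ and each point $u_i$ is the divisor $u_{i-1}+u_{i+1}$. They satisfy
\begin{equation}\label{eq:square}
u_{i-1}=u_{i+1}\iff u_{i-2}=u_{i+2}\qquad\text{for all }i\in\ZZ/8.
\end{equation}
\end{proposition}

\begin{proof}
Choose sheets $u_0,u_2,u_4,u_6$ of $\tGa$ with $\iota u_i=u_{i+4}$. The sheets of $\tPi$ are then $u_i=u_{i-1}+u_{i+1}$ for odd $i$. Genericity forbids a fiber made of two distinct fixed points, so it says that $u_0=u_4$ and $u_2=u_6$ together imply $u_0=u_2$.

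For even $i$, we get~\eqref{eq:square} by cancelling $u_i$ from $u_{i-2}+u_i=u_i+u_{i+2}$. For odd $i$ we may assume that $i=1$, and we must show that $u_0=u_2$ if and only if $u_6+u_0=u_2+u_4$. The forward implication follows by applying $\iota$. Conversely, the second equation gives either $u_0=u_2$, or else $u_0=u_4$ and $u_6=u_2$, in which case $u_0=u_2$ by genericity.

Suppose that $u_1=u_5$ and $u_3=u_7$. Then~\eqref{eq:square} for $i=3,5$ gives $u_2=u_4=u_6$, and for $i=4$ it then gives $u_3=u_5$. So the new tower is generic, and we may repeat the argument with all indices shifted by one. The bigonal construction of the new tower thus has even-indexed sheets that satisfy~\eqref{eq:square} with the same odd-indexed sheets. Since~\eqref{eq:square} determines all coincidences among the former from those among the latter, $(\ast)$ identifies this tower, with its sheets, with the original one.
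\end{proof}

\subsection{The trigonal and Recillas constructions}
We now index the sheets by the vertices and edges of a tetrahedron. The letters $i,j,k,l$ always denote $1,2,3,4$ in some order. By Lemma~\ref{lem:sheets}, a tower with $n=3$ has six sheets, which we may label $a_{ij}=a_{ji}$ so that $\iota a_{ij}=a_{kl}$.

\begin{proposition}\label{prop:trigonal}
The trigonal and Recillas constructions are mutually inverse bijections between free towers with $n=3$ and generic covers $\Pi$ of degree $4$. Corresponding objects have sheets $a_{ij}$ and $p_i$ such that the point $p_i$ is the divisor $a_{ij}+a_{ik}+a_{il}$ and the point $a_{ij}$ is the divisor $p_i+p_j$. The graph $\tGa$ is connected if and only if $\Pi$ is.
\end{proposition}

\begin{proof}
Call a free tower with sheets $a_{ij}$ and a cover with sheets $p_i$ \emph{matched} if, over every point,
\begin{equation}\label{eq:tetra}
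a_{ij}=a_{ik}\iff p_j=p_k.
\end{equation}
The sheets $a_{ij}$ and $a_{kl}$ never meet, so by $(\ast)$ each member of a matched pair determines the other, together with its sheets. The first two assertions therefore follow if each construction produces an object of the required kind that is matched with its input.

Start with a generic $\Pi$ and put $a_{ij}=p_i+p_j$. Then~\eqref{eq:tetra} is clear. The tower is free, because $p_i+p_j=p_k+p_l$ would force the profile $(2,2)$ or $(4)$.

Start instead with a free tower and put $p_i=a_{ij}+a_{ik}+a_{il}$. The eight sheets of $\tP$ are the $p_i$ and the $\iota p_i$. As divisors on $\tGa$,
\[
p_i-\iota p_i=(1-\iota)(a_{ij}+a_{ik}+a_{il}),\qquad
p_i-\iota p_j=(1-\iota)a_{ij},\qquad
p_j-p_k=(1-\iota)(a_{ij}-a_{ik}).
\]
Since $\iota$ has no fixed points, an invariant divisor has even degree, so the first two differences never vanish. Hence $\tP$ consists of two disjoint halves exchanged by $\iota$, and $\Pi$ is the half with sheets $p_i$. The third difference gives~\eqref{eq:tetra}, because a point $y$ can be read off from $y-\iota y$. Finally, $\Pi$ is generic, since $p_i=p_j$ and $p_k=p_l$ would give $a_{ik}=a_{jk}=a_{jl}=\iota a_{ik}$.

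For connectedness, let $W\subseteq S_4$ be generated by the transpositions $(jk)$ for which $p_j$ meets $p_k$ somewhere. Sheets are connected, so by~\eqref{eq:tetra} the components of $\Pi$ and of $\tGa$ correspond to the orbits of $W$ on elements and on pairs of elements, respectively. If $W$ is transitive on elements, then it equals $S_4$, being generated by transpositions, and so it is transitive on pairs. If $W$ has a proper orbit $U$, then $|U\cap\{i,j\}|$ is a nonconstant invariant of pairs.
\end{proof}

\section{Chains and tropical abelian varieties}\label{sec:tav}

\subsection{Incidence maps}
For a cover $X$, let $\partial:C_1(X)\to C_0(X)$ be its simplicial chain complex over $\ZZ$, and let $H(X)=\Ker\partial$ be its group of cycles. We give $C_1(X)$ the pairing $\langle\cdot,\cdot\rangle$ in which distinct edges are orthogonal and $\langle y,y\rangle$ is the length of $y$. A cycle on $X$ pushes forward to a cycle on the tree $K$, hence to zero. Therefore:

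\begin{quote}
$(\ast\ast)$ A homomorphism on $C_1(X)$ whose value on each edge depends only on the image of that edge in $K$ vanishes on $H(X)$.
\end{quote}

\begin{lemma}\label{lem:adjoint}
Let $X$ and $Y$ be covers with sheets $(a_s)_{s\in S}$ and $(b_t)_{t\in T}$, and let $\sim$ be a relation between $S$ and $T$. Suppose that the rules
\[
\Phi\big(a_s(x)\big)=\sum_{t:\,s\sim t}b_t(x),\qquad \Psi\big(b_t(x)\big)=\sum_{s:\,s\sim t}a_s(x)
\]
are well defined on the points of $X$ and $Y$. Then their linear extensions commute with $\partial$, and
\[
\langle\Phi c,c'\rangle=\langle c,\Psi c'\rangle\qquad\text{for all }c\in C_1(X),\ c'\in C_1(Y).
\]
\end{lemma}

\begin{proof}
The first claim holds because sheets are graph morphisms. For the second, let $y$ and $z$ be edges of $X$ and $Y$. Both pairings vanish unless they lie over the same edge $e$. In that case, let $N$ be the number of pairs $s\sim t$ with $a_s(e)=y$ and $b_t(e)=z$. Each of the $d(y)$ sheets through $y$ occurs in the same number of these pairs, namely the coefficient of $z$ in $\Phi y$. Hence
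\[
\langle\Phi y,z\rangle=\frac{N}{d(y)}\cdot\frac{\ell(e)}{d(z)},
\]
and by symmetry $\langle y,\Psi z\rangle$ has the same value.
\end{proof}

\subsection{Jacobians and Prym varieties}
We use the conventions of~\cite[Section 4]{RZ}. An \emph{integral torus} $\Hom(\La,\RR)/\La'$ is given by a pair of lattices $(\La,\La')$ with a nondegenerate pairing $[\cdot,\cdot]:\La\times\La'\to\RR$. Its \emph{dual} is $(\La',\La)$. A \emph{homomorphism} $(\La_1,\La_1')\to(\La_2,\La_2')$ is a pair $(g^\#,g_\#)$ of maps $g^\#:\La_2\to\La_1$ and $g_\#:\La_1'\to\La_2'$ that are adjoint for the pairings. It is an isomorphism if both maps are bijective. A \emph{polarization} is a map $\zeta:\La'\to\La$ such that $[\zeta\,\cdot,\cdot]$ is symmetric and positive definite. It is \emph{principal} if it is bijective, and then $\zeta^{-1}$ is the principal polarization of the dual. The \emph{pullback} of $\zeta$ is $g^\#\zeta g_\#$, and a polarized isomorphism must pull one polarization back to the other.

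All pairings below are induced by $\langle\cdot,\cdot\rangle$, and we identify the harmonic form $\sum c_e\,de$ with the cycle $\sum c_e\,e$. The \emph{Jacobian} of a connected cover $X$ is $(H(X),H(X))$, polarized by the identity.

For a tower with $\tGa$ connected, write $H=H(\tGa)$, let $H^\pm$ be the groups of cycles with $\iota h=\pm h$, and put $\oH=H/H^+$. The map $1-\iota$ identifies $\oH$ with $(1-\iota)H\subseteq H^-$. The two \emph{Prym varieties} and their polarizations are
\begin{align*}
\Prym_d(\tGa/\Ga)&=(\oH,\,H^-), & \zeta&:H^-\to\oH\ \text{ the natural map},\\
\Prym_c(\tGa/\Ga)&=(\oH,\,(1-\iota)H), & \zeta_c&=(1-\iota)^{-1}.
\end{align*}
The polarization $\zeta_c$ is principal, and it is half the restriction of $\zeta$ because $(1-\iota)h\equiv 2h$ modulo $H^+$.

In~\cite{RZ} the lattices of $\Prym_d$ are written as $\Coker\pi^*$ modulo torsion and $\Ker\pi_*$, where $\pi^*(\pi y)=y+\iota y$ on edges. These agree with ours. Indeed, $\pi^*$ is injective and $\pi^*\pi_*=1+\iota$, so $\Ker\pi_*=H^-$ and $2H^+\subseteq\pi^*H(\Ga)\subseteq H^+$.

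The identity of $\oH$ and the inclusion $(1-\iota)H\subseteq H^-$ define the natural map $\Prym_c\to\Prym_d$. Pulling $\zeta_c^{-1}$ back along its dual gives the polarization that appears in Theorem~\ref{thm:bigonal}:
\begin{equation}\label{eq:dual}
\Prym_d(\tGa/\Ga)^\vee=(H^-,\,\oH),\qquad\text{polarized by }\ 1-\iota:\oH\to H^-.
\end{equation}

\begin{lemma}\label{lem:lift}
Consider a tower with $\tGa$ connected.
\begin{enumerate}
\item Every $m\in H^-$ equals $(1-\iota)c$ for a $1$-chain $c$ with $\iota$-invariant boundary.
\item If $c$ is a $1$-chain with $\partial c\in(1+\iota)C_0(\tGa)$, then $(1-\iota)c\in(1-\iota)H$.
\item If the tower is free, then $1-\iota:\oH\to H^-$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficients of $m$ on $y$ and $\iota y$ are opposite, and vanish if $y=\iota y$. Let $c$ be the restriction of $m$ to one edge from each orbit. Then $m=(1-\iota)c$ and $(1-\iota)\partial c=\partial m=0$.

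(2) Write $\partial c=(1+\iota)z$. Then $z$ has degree zero, so $z=\partial b$ by connectedness. The chain $h=c-(1+\iota)b$ is a cycle, and $(1-\iota)h=(1-\iota)c$.

(3) In the free case every invariant $0$-chain lies in $(1+\iota)C_0(\tGa)$, so (1) and (2) give surjectivity.
\end{proof}

By (3), the two Prym varieties of a free tower are the same torus. With the principal polarization $\zeta_c$, it is denoted $\Prym(\tGa/\Ga)$.

\section{Comparison of the tropical abelian varieties}\label{sec:proof}

\subsection{The trigonal theorem}

\begin{proof}[Proof of Theorem~\ref{thm:trigonal}]
By Proposition~\ref{prop:trigonal}, it remains to find the isomorphism when $\Pi$ and $\tGa$ are connected. Send each point of either graph to the divisor that it represents on the other:
\[
\Phi(p_i)=a_{ij}+a_{ik}+a_{il},\qquad \Psi(a_{ij})=p_i+p_j.
\]
By Lemma~\ref{lem:adjoint}, these maps take cycles to cycles and are adjoint. Over each edge of $K$ we have
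\[
\Psi\Phi(p_i)=2p_i+F_\Pi,\qquad
\Phi\Psi(a_{ij})=(1-\iota)a_{ij}+F_{\tGa},\qquad
(1+\iota)\Phi(p_i)=F_{\tGa}.
\]
By $(\ast\ast)$ the fiber terms vanish on cycles, where therefore
\[
\Psi\Phi=2,\qquad\Phi\Psi=1-\iota,\qquad\iota\Phi=-\Phi.
\]
So $\Phi$ embeds $H(\Pi)$ in $H^-$, and $\Psi$ vanishes on $H^+$. The composite
\[
\oH\xrightarrow{\ \Psi\ }H(\Pi)\xrightarrow{\ \Phi\ }H^-
\]
is $1-\iota$, which is bijective by Lemma~\ref{lem:lift}(3). As $\Phi$ is injective, both maps are bijective. Hence $(\Psi,\Phi)$ is an isomorphism $\Jac(\Pi)\to\Prym(\tGa/\Ga)$. It pulls $\zeta_c=(\Phi\Psi)^{-1}$ back to $\Psi(\Phi\Psi)^{-1}\Phi=\Id$, the polarization of $\Jac(\Pi)$.
\end{proof}

\begin{example}
Let $K$ be one edge of length $L$. Glue four copies of $K$ by setting $p_1=p_2=p_3$ at one end and $p_2=p_3=p_4$ at the other. Then $H(\Pi)$ is generated by $c=p_2-p_3$, with $\langle c,c\rangle=2L$. The graph $\Ga$ has two vertices joined by three edges, and $H^-$ is generated by $\Phi c=(1-\iota)(a_{12}-a_{13})$. As the theorem predicts, $[\zeta_c\Phi c,\Phi c]=\langle a_{12}-a_{13},\Phi c\rangle=2L$.
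\end{example}

\subsection{The bigonal theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bigonal}]
By Proposition~\ref{prop:bigonal}, it remains to find the isomorphism when $\tGa$ and $\tPi$ are connected. The rule $u_i\mapsto u_{i-1}+u_{i+1}$ again sends each point to the divisor that it represents. It defines a map $\Phi$ from chains on $\tGa$ to chains on $\tPi$, and a map $\Psi$ in the other direction. Both commute with $\iota$. By Lemma~\ref{lem:adjoint}, they commute with $\partial$ and are adjoint. The situation is symmetric in the two towers.

For even $i$ we have
\[
\Psi\Phi(u_i)=u_{i-2}+2u_i+u_{i+2}=(1-\iota)u_i+F_{\tGa},\qquad(1+\iota)\Phi(u_i)=F_{\tPi}.
\]
By $(\ast\ast)$ and symmetry, on cycles
\[
\Psi\Phi=1-\iota,\qquad\Phi\Psi=1-\iota,\qquad\iota\Phi=-\Phi,\qquad\iota\Psi=-\Psi.
\]
Thus $\Phi$ takes cycles to anti-invariant cycles. It kills $H^+(\tGa)$ because it commutes with $\iota$, and it kills no other cycle because $\Psi\Phi=1-\iota$. So it induces an injection
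\[
\Phi:\oH(\tGa)\longrightarrow H^-(\tPi).
\]

To prove surjectivity, we first check that $\Psi$ takes invariant $0$-chains into $(1+\iota)C_0(\tGa)$. Such chains are generated by the sums $y+\iota y$, for which this is clear, and by the fixed vertices $u_i=u_{i+4}$. At a fixed vertex,~\eqref{eq:square} with index $i+2$ gives $u_{i+1}=u_{i+3}=\iota u_{i-1}$, so $\Psi(u_i)=(1+\iota)u_{i-1}$.

Now let $m\in H^-(\tPi)$, and write $m=(1-\iota)c$ as in Lemma~\ref{lem:lift}(1). Then $\partial\Psi c=\Psi\partial c$ lies in $(1+\iota)C_0(\tGa)$. By Lemma~\ref{lem:lift}(2), there is a cycle $h\in H(\tGa)$ with
\[
\Psi m=(1-\iota)\Psi c=(1-\iota)h.
\]
Applying $\Phi$ gives $(1-\iota)m=(1-\iota)\Phi h$, that is, $2m=2\Phi h$. Hence $m=\Phi h$, and $\Phi$ is surjective.

By symmetry, $\Psi:\oH(\tPi)\to H^-(\tGa)$ is also bijective. So $(\Phi,\Psi)$ is an isomorphism
\[
\Prym_d(\tPi/\Pi)^\vee=\big(H^-(\tPi),\,\oH(\tPi)\big)\longrightarrow\big(\oH(\tGa),\,H^-(\tGa)\big)=\Prym_d(\tGa/\Ga).
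\]
It pulls $\zeta$ back to $\Phi\zeta\Psi=1-\iota$, which is the required polarization by~\eqref{eq:dual}.
\end{proof}

\end{document}
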